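\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Cx}[Thm]{Complex simple groups}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AutLie}{\mathrm{AutLie}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{\bf Small circles and the topology of a semisimple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kramer's theorem that an absolutely simple real Lie
group carries only one locally compact and $\sigma$-compact group topology.
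Schur's Lemma provides a centralizer with arbitrarily small circular orbits,
and a Baire category argument does the rest. We also give a direct proof of
the corresponding results for complex and for semisimple groups, where
uniqueness holds up to field automorphisms of $\CC$.
\end{abstract}

The topology of a simple Lie group is to a large extent determined by its
multiplication. For compact groups, the continuity of abstract isomorphisms
goes back to \'E.~Cartan \cite{Car} and B.~van der Waerden \cite{vdW}. The
absolutely simple case is due to H.~Freudenthal \cite{Freu}, and the
analogous question for algebraic groups was answered by A.~Borel and J.~Tits
\cite{BT}. One may also compare the Lie topology with topologies that are not
known beforehand to be Lie. The following was shown by R.~Kallman \cite{Ka}
for compact $S$, and by L.~Kramer \cite{Kr} in general.

\medskip\noindent\textbf{Theorem}
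{\em Every locally compact and $\sigma$-compact group topology on an
absolutely simple real Lie group $S$ coincides with the Lie topology.}

\medskip
Kramer's proof finds a compact orbit of a centralizer, by means of parabolic
subgroups, Tits diagrams and a case distinction in real rank~$1$. From this
orbit he builds a compact identity neighborhood, which is then shrunk by van
der Waerden's commutator method. O.~Braun, K.~H.~Hofmann and Kramer
\cite{BHK} extended the theorem to Polish and other topologies, which we do
not consider here. They follow the same plan, and rely on the structure theory
of real semisimple groups and on theorems of Yamabe and Pettis.

We keep the idea of using orbits of centralizers. Our observation is that
Schur's Lemma, applied to the top eigenspace of an arbitrary nonzero elliptic
element, yields a centralizer with a circular orbit in the \emph{Lie algebra}.
This argument is the same for all absolutely simple groups, compact or not.
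Moreover, such an orbit can be rescaled, so the commutator method becomes
unnecessary. The whole proof of the theorem is contained in
Nos.~\ref{OpenMap}--\ref{Real}.

For a complex group we recover the topological field from a root group, as
Kramer does for $\mathrm{PSL}_2(\CC)$. We do this in all ranks at once, by
describing the highest root group through equations. This replaces the
reduction to rank~$1$, the spherical buildings, and the theorems of Goto and
Grosser--Moskowitz that are used in \cite{Kr}. The full statements are
Theorems~\ref{Real} and~\ref{Semisimple} and Corollary~\ref{Central}. They
contain Theorems 11, 18 and 20 and Corollary 21 of \cite{Kr}, and also its
Corollary~8, with a necessary hypothesis on the kernel added.

\begin{Not}
Topological groups are Hausdorff. Throughout, $S$ is a connected centerless
semisimple real Lie group with Lie algebra $\fs$. The group $\AutLie(S)$ of
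continuous automorphisms of $S$ is identified with the closed subgroup
$\Aut_\RR(\fs)$ of $\mathrm{GL}(\fs)$, and $S$ with its identity component.
Thus $\AutLie(S)$ is second countable, and its open subgroups are the subgroups
that contain $S$. For $Y\in\fs$ and $g\in\AutLie(S)$ we have
\[
\exp Y=e^{\ad Y}\qquad\text{and}\qquad g\exp(Y)g^{-1}=\exp(gY).
\]
The group of all abstract automorphisms of $S$ is $\Aut(S)$. For
$\alpha\in\Aut(S)$ we write $c_\alpha(g)=\alpha g\alpha^{-1}$. On the normal
subgroup $S\subseteq\Aut(S)$, the map $c_\alpha$ agrees with $\alpha$.

We call $S$ \emph{simple} if $\fs$ is simple, and \emph{absolutely simple} if
$\fs\otimes_\RR\CC$ is simple. A simple real Lie algebra is either absolutely
simple, or a complex simple Lie algebra viewed over $\RR$; see Knapp
\cite[6.94]{Knapp}.
\end{Not}

We begin with two standard facts, whose proofs are short enough to be
included.

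\begin{Thm}[Open Mapping Theorem]\label{OpenMap}
If a locally compact and $\sigma$-compact group $\Gamma$ acts continuously and
transitively on a locally compact Hausdorff space $M$, then the orbit maps
$\Gamma\to M$ are open. In particular, a continuous homomorphism of $\Gamma$
onto a locally compact group is open.
\end{Thm}

\begin{proof}
Let $x\in M$ and let $W\subseteq\Gamma$ be an identity neighborhood. Choose a
compact identity neighborhood $K$ with $K^{-1}K\subseteq W$. Countably many
translates of the compact set $Kx$ cover $M$. By Baire's Theorem, $Kx$ has an
interior point $kx$, with $k\in K$. Then $k^{-1}Kx\subseteq Wx$ is a
neighborhood of $x$.
\end{proof}

The next lemma goes back to van der Waerden \cite{vdW}; compare
\cite[Lemma~5]{Kr}.

\begin{Lem}\label{Curves}
Suppose that $S$ is simple, of real dimension $m$. Let $c:\RR\to S$ be smooth,
with $c(0)=e$ and $\dot c(0)\neq0$. Then every identity neighborhood
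$U\subseteq S$ contains elements $g_1,\ldots,g_m$ such that
\[
f(t_1,\ldots,t_m)=g_1c(t_1)g_1^{-1}\cdots g_mc(t_m)g_m^{-1}
\]
is a local diffeomorphism at $0\in\RR^m$.
\end{Lem}

\begin{proof}
A linear form on $\fs$ which vanishes on the vectors $g\dot c(0)$, for
$g\in U$, vanishes by analyticity on the whole $S$-orbit of $\dot c(0)$. This
orbit spans a nonzero ideal, so the form is zero. Hence we can choose
$g_i\in U$ such that the vectors $g_i\dot c(0)$ form a basis of $\fs$. These
vectors are the partial derivatives of $f$ at $0$, and the inverse function
theorem applies.
\end{proof}

Absolute simplicity enters through the following lemma. It is a variant of a
familiar fact: for a maximally compact Cartan subalgebra and a positive system
invariant under the Cartan involution, the highest root is imaginary. No roots
are needed in the proof, however.

\begin{Lem}\label{Circle}
Suppose that $S$ is absolutely simple, and let $G\subseteq\AutLie(S)$ be an
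open subgroup. Then there are a subspace $\fl\subseteq\fs$ and linearly
independent vectors $Y_1,Y_2\in\fs$ such that the orbit of $Y_1$ under
$Z=\{z\in G\mid z|_\fl=\id\}$ is the circle
\[
Y(t)=\cos(t)Y_1+\sin(t)Y_2,\qquad t\in\RR.
\]
\end{Lem}

\begin{proof}
Let $B$ be the Killing form and $\theta$ a Cartan involution of $\fs$, that is,
an involutive automorphism for which $-B(\,\cdot\,,\theta\,\cdot\,)$ is positive
definite; see \cite[6.18]{Knapp}. As $-\id$ is not an automorphism, $\theta$
fixes some $X\neq0$. Then $\ad X$ is nonzero and skew-symmetric for this inner
product. Hence $\fg=\fs\otimes_\RR\CC$ is graded by the eigenspaces
\[
\fg_\lambda=\ker(\ad X-i\lambda),\qquad\lambda\in\RR,
\]
and $\overline{\fg_\lambda}=\fg_{-\lambda}$. Let $\mu>0$ be maximal with
$\fg_\mu\neq0$. Let $\fl$ be the centralizer of $X$ in $\fs$, so that
$\fg_0=\fl\otimes_\RR\CC$.

The $\fg_0$-module $\fg_\mu$ is irreducible. Indeed, let $W\neq0$ be a
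submodule. It is annihilated by $\fg_{>0}$. By the Poincar\'e--Birkhoff--Witt
Theorem, the ideal generated by $W$ is
\[
\cU(\fg_{<0})\,\cU(\fg_0)\,\cU(\fg_{>0})W=\cU(\fg_{<0})W
\subseteq W\oplus\fg_{<\mu}.
\]
Since $\fg$ is simple, $W=\fg_\mu$.

An element $z\in Z$ commutes with $\ad\fg_0$, and in particular with $\ad X$.
By Schur's Lemma it acts on $\fg_\mu$ as a scalar $\chi(z)$. Being real, it
acts on $\fg_{-\mu}$ as $\overline{\chi(z)}$. The invariant form $B$ pairs
$\fg_\mu$ nontrivially with $\fg_{-\mu}$, whence $|\chi(z)|=1$. Every scalar
of modulus~$1$ occurs, because $\exp(tX)\in Z$ acts on $\fg_\mu$ as
$e^{i\mu t}$. Now choose $0\neq w\in\fg_\mu$ and put $Y_1=w+\bar w$ and
$Y_2=i(w-\bar w)$. The orbit of $Y_1$ consists of the vectors
$e^{it}w+e^{-it}\bar w=Y(t)$.
\end{proof}

The theorem in the introduction is the case $G=S$, $\phi=\id$ of the next
result. The bookkeeping with $\sigma$-compact preimages in its proof is that of
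\cite[Thm.~7]{Kr} and \cite[Section~2]{BHK}.

\begin{Thm}\label{Real}
Suppose that $S$ is absolutely simple, and let $G\subseteq\AutLie(S)$ be an
open subgroup. Let $\phi:\Gamma\to G$ be a surjective abstract homomorphism,
where $\Gamma$ is a locally compact and $\sigma$-compact group. If $\ker\phi$
is $\sigma$-compact, then $\phi$ is continuous and open. In particular, $\phi$
is a homeomorphism if it is bijective, and $\Aut(S)=\AutLie(S)$.
\end{Thm}

\begin{proof}
Call $A\subseteq G$ \emph{tame} if $\phi^{-1}(A)$ is $\sigma$-compact. Points
are tame, and so are products of finitely many tame sets. Let
$x=\phi(\xi)\in G$. The centralizer of $x$ has the preimage
$\{\gamma\in\Gamma\mid\gamma\xi\gamma^{-1}\xi^{-1}\in\ker\phi\}$, which is an
$F_\sigma$-set. Therefore centralizers of finite sets are tame. If $A$ is tame,
then so is $\{axa^{-1}\mid a\in A\}$, since its preimage is
$\{\gamma\xi\gamma^{-1}\mid\gamma\in\phi^{-1}(A)\}\ker\phi$.

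Take $\fl$, $Z$ and $Y(t)$ from Lemma~\ref{Circle}. Choose a basis
$X_1,\ldots,X_k$ of $\fl$ so close to $0$ that $\ad X_j$ is given by the
logarithm series of $\exp X_j$. Then $g\in G$ commutes with $\exp X_j$ if and
only if $gX_j=X_j$. So $Z$ is the centralizer of a finite set, and is tame.
For $\varepsilon>0$ put $x=\exp(\varepsilon Y_1)$. The curve
\[
c(t)=x^{-1}\exp(\varepsilon Y(t))
\quad\text{has the tame image}\quad
C=x^{-1}\{zxz^{-1}\mid z\in Z\}.
\]

Let $W\subseteq G$ be an identity neighborhood and let $m=\dim S$. Choose a
symmetric identity neighborhood $U\subseteq S$ with $U^{6m}\subseteq W$. For
small $\varepsilon$ we have $C\subseteq U$, and also $\dot c(0)\neq0$, because
$\exp$ is a diffeomorphism near $0$. By Lemma~\ref{Curves} there are $g_i\in U$
such that the tame set
\[
D=g_1Cg_1^{-1}\cdots g_mCg_m^{-1}\subseteq U^{3m}
\]
is an identity neighborhood. Countably many translates of $D$ cover $G$. Hence
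countably many translates of the $\sigma$-compact set $\phi^{-1}(D)$ cover
$\Gamma$. By Baire's Theorem, $\phi^{-1}(D)$ has an interior point $\gamma$.
Now $\gamma^{-1}\phi^{-1}(D)$ is an identity neighborhood in $\Gamma$, and
$\phi$ maps it into $D^{-1}D\subseteq W$. Thus $\phi$ is continuous, and it is
open by Theorem~\ref{OpenMap}. For the last claim, take $\Gamma=G=S$.
\end{proof}

The condition on the kernel holds for every continuous $\phi$, and it cannot
be omitted. For compact $S$, the limit along a free ultrafilter is a
surjective homomorphism $S^{\mathbb N}\to S$ with dense kernel; see
\cite[1.3]{BHK}. The condition is missing from the statement of
\cite[Cor.~8]{Kr}. An erratum to that paper is included in \cite{BHK}.

\medskip
We turn to complex groups. Here the one result that we need from outside Lie
theory is the classification of local fields; see Weil
\cite[I.\S3, Thm.~5]{Weil}.

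\begin{Thm}\label{Fields}
A nondiscrete locally compact commutative field of characteristic~$0$ is
topologically isomorphic to $\RR$, to $\CC$, or to a finite extension of some
$\QQ_p$. If it is algebraically closed, it is therefore topologically
isomorphic to $\CC$.
\end{Thm}

\begin{Cx}\label{Setup}
Let $\fs$ be a complex simple Lie algebra, and let $\Aut_\QQ(\fs)$ be the group
of its automorphisms that are semilinear over some field automorphism of $\CC$.
An $\RR$-linear automorphism of $\fs$ preserves or swaps the two simple ideals
of $\fs\otimes_\RR\CC$, and so is linear or antilinear. Hence
$\AutLie(S)\subseteq\Aut_\QQ(\fs)$, and the connected group $S$ acts
$\CC$-linearly. If $\ad Y$ is nilpotent, then $\exp Y$ is a rational polynomial
in $\ad Y$, so that $\alpha\exp(Y)\alpha^{-1}=\exp(\alpha Y)$ for all
$\alpha\in\Aut_\QQ(\fs)$. Such elements $Y$ span $\fs$, and their exponentials
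generate $S$. Conjugation thus embeds $\Aut_\QQ(\fs)$ in $\Aut(S)$.

We fix a Chevalley basis of $\fs$; see Humphreys \cite[\S25.2]{Hum}. Its
structure constants are integers. Applying $\sigma\in\Aut(\CC)$ to the
coordinates therefore gives an element $\tilde\sigma\in\Aut_\QQ(\fs)$. There is
a unique root of maximal height $d$ \cite[\S10.4]{Hum}; let $E$ be the
corresponding basis vector. Let $H$ be the element of the Cartan subalgebra on
which all simple roots take the value $1/d$. Then $\ad H$ is diagonalizable
with real eigenvalues, and its $1$-eigenspace is $\CC E$. For $z,w\in\CC$ we
put $u(z)=\exp(zE)$ and $h(w)=\exp(wH)$. The homomorphism $u$ is injective, and
\[
h(w)u(z)h(w)^{-1}=u(e^wz),\qquad \tilde\sigma(u(z))=u(\sigma z).
\]
\end{Cx}

The proof of the next lemma uses that a matrix which is conjugate to all of
its positive powers is unipotent, provided it is invertible. Arguments of this
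kind are classical in the study of abstract homomorphisms; compare \cite{BT}.

\begin{Lem}\label{Complex}
Suppose that $S$ is complex simple and that, as an abstract group, it is a
normal subgroup of a locally compact and $\sigma$-compact group $\Gamma$. Then
there is a $\sigma\in\Aut(\CC)$ such that the homomorphism
\[
\psi:S\to\Gamma,\qquad s\mapsto\tilde\sigma(s),
\]
is continuous with respect to the Lie topology on $S$.
\end{Lem}

\begin{proof}
Put $h_n=h(\log n)$. We claim that
\begin{equation}\label{RootGroup}
u(\CC)=\{g\in\Gamma\mid h_ngh_n^{-1}=g^n\text{ for all }n\geq1\}.
\end{equation}
The elements of $u(\CC)$ satisfy these equations. Conversely, let $g$ be a
solution. Then $g=h_2gh_2^{-1}g^{-1}$ lies in the normal subgroup $S$, so $g$
is a linear automorphism of $\fs$. All positive powers of an eigenvalue of $g$
are again eigenvalues, hence the eigenvalues are roots of unity. So some $g^n$
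is unipotent, and then so is its conjugate $g$. The logarithm of a unipotent
automorphism is a derivation, whence $\log g=\ad Y$ for some $Y\in\fs$. Taking
logarithms in $h_2gh_2^{-1}=g^2$ gives $h_2Y=2Y$. Since $h_2=2^{\ad H}$, we have
$Y\in\CC E$. This proves \eqref{RootGroup}. In particular, $u(\CC)$ is closed
in $\Gamma$.

Let $F$ be the field $\CC$, with the topology pulled back from $\Gamma$ by $u$.
Its additive group is locally compact and $\sigma$-compact. Being uncountable,
it is not discrete. The centralizer $T$ of $h(\CC)$ in $\Gamma$ is closed, and
it normalizes $u(\CC)$ by \eqref{RootGroup}. So $T$ acts continuously on
$(F,+)$. Each $g\in T$ commutes with the multiplications by all $e^w$, and
hence acts as multiplication by a scalar $\chi(g)\in F^*$. The homomorphism
$\chi:T\to F^*$ is surjective, since $\chi(h(w))=e^w$. It is the orbit map of
$1$, and therefore continuous and, by Theorem~\ref{OpenMap}, open.

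The maps $(g,z)\mapsto\chi(g)z$ and $g\mapsto\chi(g^{-1})$ are continuous. As
$\chi$ is an open surjection, multiplication is continuous on $F^*\times F$
and inversion is continuous on $F^*$. The identity $xz=(x+1)z-z$ shows that
multiplication is continuous at the points $(0,z)$ as well. Thus $F$ is a
topological field. By Theorem~\ref{Fields} there is an isomorphism of
topological fields $\sigma:\CC\to F$.

For this $\sigma$, the map $z\mapsto\psi(u(z))=u(\sigma z)$ is continuous from
$\CC$ to $\Gamma$. Apply Lemma~\ref{Curves} to the curve $c=u|_\RR$. Then
$\psi\circ f$ is continuous, being a product of conjugates of the maps
$\psi(u(t_i))$. Since $f$ is a local diffeomorphism at $0$, the homomorphism
$\psi$ is continuous.
\end{proof}

It remains to put the simple factors together.

\begin{Thm}\label{Semisimple}
Let $S_1,\ldots,S_n$ be the simple factors of $S$, and let $G$ be a group with
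$S\subseteq G\subseteq\Aut(S)$. Let $\phi:\Gamma\to G$ be an abstract
isomorphism, where $\Gamma$ is a locally compact and $\sigma$-compact group.
Then there is an automorphism $\alpha=\alpha_1\times\cdots\times\alpha_n$ of
$S$ such that $c_\alpha\circ\phi$ maps $\Gamma$ homeomorphically onto an open
subgroup of $\AutLie(S)$. Here $\alpha_i=\id$ if $S_i$ is absolutely simple,
and $\alpha_i$ is induced by a field automorphism of $\CC$ if $S_i$ is complex.

In particular, $\Aut(S)=\Aut_\QQ(\fs)$ if $S$ is complex simple.
\end{Thm}

\begin{proof}
Let $G_i$ be the centralizer in $G$ of $\prod_{j\neq i}S_j$. Its elements fix
this product pointwise, and therefore preserve its centralizer $S_i$ in $S$.
Thus $S_i\subseteq G_i\subseteq\Aut(S_i)$. The group $\phi^{-1}(G_i)$ is a
centralizer in $\Gamma$, hence closed, hence locally compact and
$\sigma$-compact.

If $S_i$ is absolutely simple, then $\Aut(S_i)=\AutLie(S_i)$ by
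Theorem~\ref{Real}. The same theorem, applied to $\phi^{-1}(G_i)\to G_i$, then
shows that $\phi^{-1}$ is continuous on $S_i$. In this case we put
$\alpha_i=\id$. If $S_i$ is complex, then Lemma~\ref{Complex}, applied to
$\phi^{-1}(G_i)$, gives $\sigma_i\in\Aut(\CC)$ such that
$\phi^{-1}\circ\tilde\sigma_i$ is continuous on $S_i$. In this case we put
$\alpha_i=\tilde\sigma_i^{-1}$. Then $\phi^{-1}\circ\alpha^{-1}$ is continuous
on $S=S_1\times\cdots\times S_n$. After replacing $\phi$ by
$c_\alpha\circ\phi$ and $G$ by $c_\alpha(G)$, we may assume that
$\psi=\phi^{-1}$ is continuous on $S$.

The graph of an automorphism $g\in G$ of $S$ is
\[
\{(x,y)\in S\times S\mid\psi(y)=\psi(g)\psi(x)\psi(g)^{-1}\},
\]
which is a closed subgroup of $S\times S$. By Theorem~\ref{OpenMap}, its
projection to the first factor is a homeomorphism. So $g$ is continuous, and
$G$ is an open subgroup of $\AutLie(S)$. The homomorphism $\psi:G\to\Gamma$ is
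continuous on the open subgroup $S$, and hence everywhere. It is a
homeomorphism by Theorem~\ref{OpenMap}.

Finally, let $S$ be complex simple and let $\phi\in\Aut(S)$. With $\Gamma=G=S$
we obtain $\alpha\circ\phi\in\AutLie(S)$ for some $\alpha\in\Aut_\QQ(\fs)$.
Therefore $\phi\in\Aut_\QQ(\fs)$.
\end{proof}

Central extensions are covered as well. In \cite[Cor.~21]{Kr} the center is
assumed to be discrete, but this is not needed.

\begin{Cor}\label{Central}
Let $S$, $G$ and $\Gamma$ be as in Theorem~\ref{Semisimple}, and let
$\phi:\Gamma\to G$ be a surjective abstract homomorphism with central kernel.
Then, for some $\alpha$ of the form described there, $c_\alpha\circ\phi$ is a
continuous open map onto an open subgroup of $\AutLie(S)$.
\end{Cor}

\begin{proof}
The group $G$ has trivial center, since it contains $S$ and acts faithfully on
$S$. So $\ker\phi$ is the center of $\Gamma$, and is closed. The quotient map
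$\Gamma\to\Gamma/\ker\phi$ is continuous and open, and
Theorem~\ref{Semisimple} applies to $\Gamma/\ker\phi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A.~Borel and J.~Tits, Homomorphismes ``abstraits'' de groupes
alg\'ebriques simples, Ann. of Math. (2) {\bf 97} (1973), 499--571.

\bibitem{BHK} O.~Braun, K.~H.~Hofmann and L.~Kramer, Automatic continuity of
abstract homomorphisms between locally compact and Polish groups, Transform.
Groups {\bf 25} (2020), 1--32; arXiv:1611.05801.

\bibitem{Car} \'E.~Cartan, Sur les repr\'esentations lin\'eaires des groupes
clos, Comment. Math. Helv. {\bf 2} (1930), 269--283.

\bibitem{Freu} H.~Freudenthal, Die Topologie der Lieschen Gruppen als
algebraisches Ph\"anomen.~I, Ann. of Math. (2) {\bf 42} (1941), 1051--1074.

\bibitem{Hum} J.~E.~Humphreys, {\em Introduction to Lie algebras and
representation theory}, Springer, New York, 1972.

\bibitem{Ka} R.~R.~Kallman, The topology of compact simple Lie groups is
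essentially unique, Adv. Math. {\bf 12} (1974), 416--417.

\bibitem{Knapp} A.~W.~Knapp, {\em Lie groups beyond an introduction}, second
edition, Birkh\"auser, Boston, 2002.

\bibitem{Kr} L.~Kramer, The topology of a semisimple Lie group is essentially
unique, Adv. Math. {\bf 228} (2011), 2623--2633; arXiv:1009.5457.

\bibitem{vdW} B.~L.~van der Waerden, Stetigkeitss\"atze f\"ur halbeinfache
Liesche Gruppen, Math. Z. {\bf 36} (1933), 780--786.

\bibitem{Weil} A.~Weil, {\em Basic number theory}, third edition, Springer, New
York, 1974.
\end{thebibliography}

\end{document}
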